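\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\He}{He}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}

\title{Core towers and the factorization of\\ Wronskian Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonneux, Dunning and Stevens proved that the order of a Wronskian Hermite polynomial at the origin is the size of the 2-core of its partition. We show that this is the first step of a factorization along the whole 2-core tower. If row $j$ of the tower has size $N_j$, then exactly $2^jN_j$ zeros $x$ satisfy $v_2(x^4+1)=2-2^{1-j}$, where $v_2$ is the 2-adic valuation. We also determine the residual polynomial of every factor. As a consequence, the number of non-zero zeros of degree at most $d$ over $\Q$ has a bound that does not depend on the partition. Finally, we extend the factorization and this bound to the polynomials generated by $\exp(xz-z^m/m)$, for every prime power $m$.
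\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the arithmetic of the zeros of Wronskians of Hermite polynomials. A \textbf{partition} $\lambda=(\lambda_1,\dots,\lambda_r)$ has \textbf{degree vector} $(n_1,\dots,n_r)$, where $n_i=\lambda_i+r-i$. For a fixed integer $m\geq2$ we put
\begin{equation*}
q_\lambda:=\frac{\Wr[q_{n_1},\dots,q_{n_r}]}{\prod_{i<j}(n_j-n_i)},
\qquad\text{where}\qquad
\sum_{n\geq0}q_n(x)\frac{z^n}{n!}=\exp\left(xz-\frac{z^m}{m}\right).
\end{equation*}
This is a monic polynomial of degree $|\lambda|$ with integer coefficients~\cite{BHSS}. For $m=2$ it is the \textbf{Wronskian Hermite polynomial} $\He_\lambda$. These polynomials describe the monodromy-free rational potentials of quadratic growth~\cite{Oblomkov}, and they are the building blocks of the exceptional Hermite polynomials and of the rational solutions of Painlev\'e~IV.

Our starting point is the factorization theorem of Bonneux, Dunning and Stevens~\cite[Sections~3 and~7]{BDS}. It states that
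\begin{equation}\label{eq:BDS}
q_\lambda(x)=x^{|\bar\lambda|}R_\lambda(x^m),\qquad R_\lambda(0)\neq0,
\end{equation}
where $\bar\lambda$ is the $m$-core of $\lambda$, and it expresses $R_\lambda(0)$ through hook lengths. The polynomial $R_\lambda$ is called the \textbf{remainder polynomial}. Its asymptotics for large $m$-cores were obtained by Bonneux~\cite{Bonneux}, and Masoero and Ruzza~\cite{MR} analysed the zeros at the origin in the wider setting of Laguerre Wronskians. Wu and Zhang~\cite{WZ} proved that $R_\lambda$ has simple zeros for certain degree vectors in arithmetic progression, and gave examples with multiple zeros for $m=3$ and $m=5$.

The work closest to ours is that of Grosu and Grosu~\cite{GG}, who treat $m=2$. At suitable odd primes they bound the slopes of the Newton polygon of the remainder polynomial and prove a congruence of Schur type. They deduce irreducibility for some families of partitions of length two. To our knowledge, no refinement of~\eqref{eq:BDS} that splits the remainder polynomial of an arbitrary partition has been given.

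We find such a refinement over the 2-adic integers. Taking cores of the partitions in the quotient of $\lambda$, then of the partitions in their quotients, and so on, produces the \textbf{core tower} of $\lambda$. Write $N_j$ for the total size of row $j$ of the tower, so that $N_0=|\bar\lambda|$ and $|\lambda|=\sum_j2^jN_j$. We prove that for every partition and every $j\geq0$,
\begin{equation}\label{eq:main}
\#\left\{\text{zeros $x$ of $\He_\lambda$ with } v_2(x^4+1)=2-2^{1-j}\right\}=2^jN_j .
\end{equation}
Zeros are counted with multiplicity throughout the paper. The case $j=0$ is the multiplicity statement~\eqref{eq:BDS}, and the cases $j\geq1$ account for all other zeros. For $\lambda=(n)$ the numbers $N_j$ are the binary digits of $n$. In this respect~\eqref{eq:main} resembles the factorizations along digits found by Wahab~\cite{Wahab} for Legendre polynomials and by Coleman~\cite{Coleman} for the truncated exponential.

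Section~\ref{sec:prelim} collects the tools, all of which are classical. The results are arranged as follows.
\begin{description}
\item[Section~\ref{sec:factor}.] Theorem~\ref{thm:tower} gives the factorization for every prime $m=p$, and Theorem~\ref{thm:residual} gives the residual polynomial of each factor.
\item[Section~\ref{sec:degree}.] Theorem~\ref{thm:degree} bounds the number of zeros of small degree, uniformly in $\lambda$, and shows that the non-zero zeros have multiplicity $O(\sqrt{|\lambda|})$. For instance, in the Hermite case $R_\lambda$ never has more than two rational zeros.
\item[Section~\ref{sec:power}.] Theorem~\ref{thm:power} extends these results to all prime powers $m$.
\end{description}
Section~\ref{sec:conclusion} states what the method leaves undecided.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cores, quotients and core towers}

We use $m$-cores and $m$-quotients $(\lambda^0,\dots,\lambda^{m-1})$ as in~\cite[I.1, Ex.~8]{Mac}. Let $H(\lambda)$ be the product of the hook lengths of $\lambda$, and let $w_m(\lambda)$ be the number of hook lengths divisible by~$m$. Dividing these hook lengths by $m$ gives the hook lengths of the $m$-quotient. The $m$-core has size $|\lambda|-mw_m(\lambda)$, so $\deg R_\lambda=w_m(\lambda)$.

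A partition $\kappa$ is an $m$-core if and only if $w_m(\kappa)=0$. If $\kappa$ has at most $r$ parts, an equivalent condition is that the set $\{\kappa_i+r-i:1\leq i\leq r\}$ contains $n-m$ whenever it contains an element $n\geq m$.

\begin{definition}\label{def:tower}
Let $m_0,m_1,\dots$ be integers larger than 1. Start from the list $\mathcal Q_0=(\lambda)$, and obtain $\mathcal Q_{i+1}$ by replacing each entry of $\mathcal Q_i$ by the $m_i$ partitions in its $m_i$-quotient. The \textbf{row} $\mathcal T_i$ is the list of the $m_i$-cores of the entries of $\mathcal Q_i$. If all $m_i$ equal a prime $p$, the rows form the \textbf{$p$-core tower} of $\lambda$, and $N_j=N_j(\lambda)$ denotes the total size of $\mathcal T_j$.
\end{definition}

The $p$-core tower comes from the study of character degrees~\cite{Mac71,Olsson}. From now on $p$ is a fixed prime. Counting hook lengths gives
\begin{equation}\label{eq:N}
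N_j=w_{p^j}(\lambda)-p\,w_{p^{j+1}}(\lambda),
\qquad\qquad
w_{p^s}(\lambda)=\sum_{j\geq s}p^{j-s}N_j .
\end{equation}
For $j\geq1$, let $\mathcal K_j$ be the list of the $p^2$-cores of the $p^{j-1}$ entries of $\mathcal Q_{j-1}$. A partition $\mu$ and its $p^2$-core $\kappa$ have the same $p$-core, so $w_p(\kappa)=w_p(\mu)-p\,w_{p^2}(\mu)$. Summing over $\mathcal Q_{j-1}$ yields
\begin{equation}\label{eq:K}
\sum_{\kappa\in\mathcal K_j}w_p(\kappa)=N_j .
\end{equation}

\subsection{Schur functions}

For a power series $f=\sum f_nz^n$ with $f_0=1$ we set $s_{\lambda/\mu}(f):=\det(f_{\lambda_i-\mu_j-i+j})$ and $s_\lambda:=s_{\lambda/\emptyset}$. This vanishes unless $\mu\subseteq\lambda$, and
\begin{equation}\label{eq:product}
s_{\lambda/\mu}(f(cz))=c^{|\lambda|-|\mu|}s_{\lambda/\mu}(f),
\qquad\qquad
s_{\lambda/\mu}(fg)=\sum_\nu s_{\lambda/\nu}(f)\,s_{\nu/\mu}(g);
\end{equation}
see~\cite[I.5]{Mac}. We also need Littlewood's formula in its skew form~\cite[I.5, Ex.~24]{Mac}. It says that $s_{\lambda/\nu}(g(z^m))=0$ unless $\lambda$ and $\nu$ have the same $m$-core, and that in this case
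\begin{equation}\label{eq:littlewood}
s_{\lambda/\nu}(g(z^m))=\pm\prod_{k=0}^{m-1}s_{\lambda^k/\nu^k}(g)
\end{equation}
with a sign independent of $g$. Together with~\eqref{eq:product} it implies that
\begin{equation}\label{eq:core}
s_\kappa\big(f(z)g(z^m)\big)=s_\kappa(f)\qquad\text{for every $m$-core $\kappa$.}
\end{equation}

Since $q_n'=nq_{n-1}$ and $s_\lambda(e^z)=1/H(\lambda)$, we have $q_\lambda(x)=H(\lambda)s_\lambda(\exp(xz-z^m/m))$, as in~\cite{BHSS}. Rescaling $z$ turns this into
\begin{equation}\label{eq:RSchur}
R_\lambda(y)=H(\lambda)\,y^{w_m(\lambda)}\,s_\lambda\left(\exp\left(z-\frac{z^m}{my}\right)\right).
\end{equation}

\subsection{Valuations and Witt coordinates}\label{sec:witt}

We regard algebraic numbers as elements of $\overline{\Q}_p$. Let $v=v_p$ be the valuation with $v(p)=1$, let $\OO$ be its valuation ring and $\mm$ the maximal ideal. A tilde denotes reduction modulo $\mm$, and $\equiv$ means congruence modulo $\mm$ unless stated otherwise.

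Two elementary facts will be used to count zeros. First, let $f$ be a polynomial and $g\in\OO[u]$, and suppose that $f(u)\equiv g(u)$ for all $u\in\OO$. Interpolating at points with distinct residues shows that $f\in\OO[u]$ and $\tilde f=\tilde g$. Secondly, if $\tilde f\neq0$, then the zeros of $f$ in $\OO$ reduce precisely to the zeros of $\tilde f$, with multiplicities.

The \textbf{Artin--Hasse exponential} $E(z)=\exp(\sum_{k\geq0}z^{p^k}/p^k)$ has coefficients in $\Z_p$; see~\cite[Chapter~7]{Robert}. As $E(z)/e^z$ is a series in $z^p$, formula~\eqref{eq:core} shows that
\begin{equation}\label{eq:unit}
s_\kappa(E)=1/H(\kappa)\in\Z_p^\times\qquad\text{for every $p$-core $\kappa$.}
\end{equation}
The \textbf{Witt coordinates} $x_i$ of a series $\exp(\sum_k g_kz^{p^k}/p^k)$ are defined by
\begin{equation}\label{eq:witt}
\exp\Bigg(\sum_{k\geq0}g_k\frac{z^{p^k}}{p^k}\Bigg)=\prod_{i\geq0}E(x_iz^{p^i}),
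\qquad\text{that is,}\qquad
g_k=\sum_{i=0}^kp^ix_i^{p^{k-i}}.
\end{equation}
Dwork's lemma~\cite[Lemma~1.1]{Hesselholt} gives the following criterion. Let $\mathcal A$ be a ring without $p$-torsion, and let $\varphi$ be an endomorphism with $\varphi(a)\equiv a^p \bmod p$. If $g_0\in\mathcal A$ and $g_k=\varphi(g_{k-1})$ for all $k\geq1$, then all $x_i$ lie in $\mathcal A$.

If two series have coordinates $x_i$ and $x_i'$, then their product has coordinates
\begin{equation}\label{eq:carry}
x_k+x_k'+C_k .
\end{equation}
The \textbf{carry} $C_k$ is a polynomial with integer coefficients in the $x_i$ and $x_i'$ with $i<k$; see~\cite[II.6]{Serre}. It is homogeneous of degree $p^k$ when $x_i$ and $x_i'$ are given degree $p^i$, and it vanishes when all $x_i'$ do.

We call $-v(x_k)/p^k$ the \textbf{slope} of $x_k$, and likewise $-v(C_k)/p^k$ the slope of $C_k$. If all $x_i$ and $x_i'$ with $i<k$ have slope at most $\sigma$, then so does $C_k$. If in addition these $x'_i$ all have slope less than $\sigma$, then $C_k$ has slope less than $\sigma$.

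Finally, let $e_0=1,e_1,\dots\in\Q$ be the coordinates of $e^z$. Then
\begin{equation}\label{eq:e}
v(e_k)=-\frac{p^k-1}{p-1}.
\end{equation}
This follows by induction from $p^ke_k=-\sum_{i<k}p^ie_i^{p^{k-i}}$, in which the term $i=k-1$ has strictly smaller valuation than the others.

\section{Factorization along the core tower}\label{sec:factor}

In this section and the next, $m=p$ is prime. We put
\begin{equation*}
\phi(y):=(y+1)^p-p^{p-1}y,
\end{equation*}
so that $\phi(y)=y^2+1$ in the Hermite case.

\begin{theorem}\label{thm:tower}
For every partition $\lambda$ there is a factorization
\begin{equation*}
q_\lambda(x)=x^{N_0}\prod_{j\geq1}R_{\lambda,j}(x^p)
\end{equation*}
in which $R_{\lambda,j}\in\Z_p[y]$ is monic of degree $p^{j-1}N_j$. Every zero $y$ of $R_{\lambda,j}$ satisfies
\begin{equation}\label{eq:distance}
v(y-\eta)=1-p^{-j}\quad\text{for each zero $\eta$ of $\phi$,}
\qquad\text{and so}\qquad
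v(\phi(y))=p-p^{1-j}.
\end{equation}
In particular, $p^{j-1}$ divides the ramification index of $\Q_p(y)$.
\end{theorem}

For $p=2$ this gives~\eqref{eq:main}. Note that~\eqref{eq:distance} does not involve $\lambda$. Hence $R_{\lambda,i}$ and $R_{\mu,j}$ are coprime for all partitions $\lambda$ and $\mu$ as soon as $i\neq j$.

\begin{example}\label{ex:running}
Take $p=2$ and $\lambda=(4,2^2,1)$, for which $R_\lambda(y)=y^3+y^2-7y-35$; see~\cite{BDS}. The even hook lengths are $4,2,2$, so $(N_0,N_1,N_2)=(3,1,1)$. The coefficients of
\begin{equation*}
R_\lambda(\ii+u)=u^3+(1+3\ii)u^2-(10-2\ii)u-(36+8\ii)
\end{equation*}
have valuations $0,\frac12,\frac32,2$. The Newton polygon shows one zero with $v(u)=\frac12$ and two with $v(u)=\frac34$, in agreement with the theorem.
\end{example}

The formula for $R_\lambda(0)$ in~\cite{BDS} involves only hook lengths prime to $p$. The value at $\eta$ detects the others.

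\begin{corollary}
If $\phi(\eta)=0$, then $v(R_\lambda(\eta))=\frac{p-1}{p}\,v(H(\lambda))$. In particular, the integers $|\He_\lambda(e^{\pi\ii/4})|^2$ and $H(\lambda)$ are divisible by exactly the same power of $2$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:tower} gives $v(R_\lambda(\eta))=\frac1p\sum_j(p^j-1)N_j$. On the other hand, \eqref{eq:N} gives Macdonald's formula~\cite{Mac71}
\begin{equation*}
v(H(\lambda))=\sum_{s\geq1}w_{p^s}(\lambda)=\frac1{p-1}\sum_j(p^j-1)N_j .
\end{equation*}
For $p=2$ we have $|\He_\lambda(e^{\pi\ii/4})|^2=R_\lambda(\ii)R_\lambda(-\ii)$.
\end{proof}

In Example~\ref{ex:running} the two integers are $1360=2^4\cdot85$ and $1680=2^4\cdot105$.

\subsection{The residual polynomials}

We prove Theorem~\ref{thm:tower} together with a more precise statement. It is convenient to change the variable and to write
\begin{equation}\label{eq:t}
y=-\frac1{1+pt},
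\qquad
F_t(z):=\exp\left(z+(1+pt)\frac{z^p}p\right),
\qquad
S_\lambda(t):=s_\lambda(F_t).
\end{equation}
By~\eqref{eq:BDS} and~\eqref{eq:RSchur}, the polynomial $S_\lambda$ has degree $w_p(\lambda)$, and its zeros correspond to those of $R_\lambda$. Let $X_i(t)\in\Q[t]$ be the Witt coordinates of $F_t$, so that $X_0=1$ and $X_1=t$, and put
\begin{equation*}
I_j(t):=X_j(t)/X_{j-1}(t)^p,\qquad j\geq1.
\end{equation*}

\begin{lemma}\label{lem:Skappa}
If $\kappa$ is a $p^2$-core, then $S_\kappa(t)=s_\kappa\big(E(z)E(tz^p)\big)$. This polynomial lies in $\Z_p[t]$, and its leading coefficient is a unit.
\end{lemma}
\begin{proof}
The formula follows from~\eqref{eq:core} and~\eqref{eq:witt}, and it implies integrality. By~\eqref{eq:product} and~\eqref{eq:littlewood}, the coefficient of $t^{w_p(\kappa)}$ is $\pm s_{\bar\kappa}(E)\prod_ks_{\kappa^k}(E)$. All partitions in this product are $p$-cores, so it is a unit by~\eqref{eq:unit}.
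\end{proof}

We may therefore define the \textbf{residual polynomial}
\begin{equation*}
P_{\lambda,j}:=\prod_{\kappa\in\mathcal K_j}\tilde S_\kappa\in\F_p[t].
\end{equation*}
It has degree $N_j$ by~\eqref{eq:K}.

\begin{theorem}\label{thm:residual}
Let $y$ run over the zeros of $R_{\lambda,j}$, and let $t$ be given by~\eqref{eq:t}. Then the numbers $I_j(t)$ lie in $\OO$, and their residues are precisely the zeros of $P_{\lambda,j}^{\,p^{j-1}}$, with multiplicities.
\end{theorem}

\begin{corollary}\label{cor:irred}
If $P_{\lambda,j}$ is squarefree with irreducible factors of degrees $f_1,\dots,f_k$, then the irreducible factors of $R_{\lambda,j}$ over $\Q_p$ have degrees $p^{j-1}f_1,\dots,p^{j-1}f_k$.
\end{corollary}
\begin{proof}
Consider the $p^{j-1}f_i$ zeros for which the residue of $I_j(t)$ is a zero of the $i$th factor. They are permuted by the Galois group of $\Q_p$. Each of them generates a field of ramification index at least $p^{j-1}$ and residue degree at least $f_i$, so they form a single orbit.
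\end{proof}

In particular $R_{\lambda,j}$ is irreducible when $N_j=1$. Thus $R_\lambda$ is irreducible over $\Q$ whenever the tower has exactly one box outside row~0, whatever the core may be.

\begin{remark}
In general the factor of a row cannot be split according to the entries of that row. For $p=2$, row 1 of the tower of $(2,2)$ has two non-empty entries, but $R_{(2,2)}(y)=y^2+3$ is irreducible over $\Q_2$.
\end{remark}

The proof of the two theorems occupies the rest of this section.

\subsection{The dominant term of a Schur function}

The following lemma explains why the tower appears.

\begin{lemma}\label{lem:dominant}
Let $m_i$ and $\mathcal T_i$ be as in Definition~\ref{def:tower}, and put $M_0=1$ and $M_{i+1}=m_iM_i$. Let
\begin{equation*}
f(z)=\prod_{i\geq0}\Phi_i(c_iz^{M_i}),\qquad \Phi_i\in1+z\OO[[z]],\quad c_i\neq0,
\end{equation*}
and suppose that the numbers $\sigma_i=-v(c_i)/M_i$ increase strictly. Put $c_\lambda=\prod_i\prod_{\kappa\in\mathcal T_i}c_i^{|\kappa|}$. Then
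\begin{equation}\label{eq:skewbound}
v\big(s_{\lambda/\mu}(f)\big)\geq v(c_\lambda)+\sigma_0|\mu|
\end{equation}
for every partition $\mu$, and
\begin{equation}\label{eq:dominant}
\frac{s_\lambda(f)}{c_\lambda}\equiv\pm\prod_{i\geq0}\prod_{\kappa\in\mathcal T_i}s_\kappa(\Phi_i),
\end{equation}
where the sign depends only on $\lambda$ and the $m_i$.
\end{lemma}
\begin{proof}
We use induction on $|\lambda|$, for all sequences $(m_i)$ at once. The empty partition is trivial. Otherwise let $\bar\lambda$ and $(\lambda^k)_k$ be the $m_0$-core and $m_0$-quotient of $\lambda$, and write $f(z)=g(z^{m_0})\Phi_0(c_0z)$. The series $g$ satisfies the hypotheses for $m_1,m_2,\dots$, with $m_0\sigma_1$ in place of $\sigma_0$. If $c'_{\lambda^k}$ denotes the constant attached to $g$ and $\lambda^k$, then $c_\lambda=c_0^{|\bar\lambda|}\prod_kc'_{\lambda^k}$.

By~\eqref{eq:product} and~\eqref{eq:littlewood},
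\begin{equation*}
s_{\lambda/\mu}(f)=\sum_\nu\pm\, c_0^{|\nu|-|\mu|}\,s_{\nu/\mu}(\Phi_0)\prod_ks_{\lambda^k/\nu^k}(g),
\end{equation*}
where $\nu$ runs over the partitions with $\mu\subseteq\nu\subseteq\lambda$ and $m_0$-core $\bar\lambda$. For these partitions $m_0\sum_k|\nu^k|=|\nu|-|\bar\lambda|$. By the induction hypothesis, the term of $\nu$ has valuation at least
\begin{equation*}
-\sigma_0(|\nu|-|\mu|)+\sum_kv(c'_{\lambda^k})+\sigma_1(|\nu|-|\bar\lambda|)
=v(c_\lambda)+\sigma_0|\mu|+(\sigma_1-\sigma_0)(|\nu|-|\bar\lambda|).
\end{equation*}
This proves~\eqref{eq:skewbound}. For $\mu=\emptyset$ it also shows that only $\nu=\bar\lambda$ contributes to the residue of $s_\lambda(f)/c_\lambda$. Its contribution is $\pm s_{\bar\lambda}(\Phi_0)\prod_k\big(s_{\lambda^k}(g)/c'_{\lambda^k}\big)$, and~\eqref{eq:dominant} follows by induction.
\end{proof}

\subsection{The Witt coordinates of the generating function}

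To apply Lemma~\ref{lem:dominant} to $F_t$ we need the slopes of the $X_i(t)$. Put
\begin{equation*}
\alpha_i:=\frac{1-p^{-i}}{p(p-1)},\qquad\text{so that}\qquad\alpha_0=0,\quad\alpha_i-\alpha_{i-1}=p^{-i-1}.
\end{equation*}
We start with one special value of $t$. At this value $F_t$ is, up to scaling, one of Pulita's generalizations of Dwork's exponential. The Lubin--Tate construction in the proof comes from that theory~\cite{Pulita}.

\begin{lemma}\label{lem:centre}
There is $\theta\in\overline{\Q}_p$ such that $X_i(\theta)$ has slope $\alpha_i$ for all $i\geq0$, and such that $-1/(1+p\theta)$ is a zero of $\phi$. Moreover, any two zeros of $\phi$ are congruent modulo $p\OO$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the endomorphism of $\Z[T]$ with $\varphi(T)=T^p+pT$, and let $g_k=\varphi^k(T)$. By Dwork's lemma, the associated coordinates $\omega_i$ lie in $\Z[T]$. Since $g_k=p^kT+O(T^2)$, relation~\eqref{eq:witt} gives $\omega_i=T+O(T^2)$ for all $i$.

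Choose $\pi_0$ and $\pi_1$ with $\pi_0^{p-1}=-p$ and $\pi_1^p+p\pi_1=\pi_0$. Then
\begin{equation*}
v(\omega_i(\pi_1))=v(\pi_1)=\frac1{p(p-1)},
\end{equation*}
and the values $g_k(\pi_1)$ are $\pi_1,\pi_0,0,0,\dots$. Replacing $z$ by $z/\pi_1$ in~\eqref{eq:witt} gives the series $F_\theta$ with $1+p\theta=\pi_0/\pi_1^p$. Its coordinates are $\omega_i(\pi_1)/\pi_1^{p^i}$, which have slope $\alpha_i$. The number $\eta=-\pi_1^p/\pi_0$ satisfies $\eta+1=p\pi_1/\pi_0$, and therefore $(\eta+1)^p=p^{p-1}\eta$.

Finally, put $\xi=(\eta+1)/p$, which has valuation $-1/p$. The polynomial
\begin{equation*}
p^{-p}\phi(\eta+pu)=u^p-u+\sum_{0<k<p}\binom pk\xi^{p-k}u^k
\end{equation*}
is monic with coefficients in $\OO$. Hence its zeros lie in $\OO$.
\end{proof}

Next we move away from $\theta$ in such a way that the $j$th coordinate becomes small.

\begin{lemma}\label{lem:disc}
Fix $j\geq1$. There are $t_j$ with $v(t_j-\theta)=-p^{-j}$, elements $a\in\OO$ and $b\in\OO^\times$, and numbers $0=\gamma_0<\gamma_1<\cdots$ such that the following holds for all $u\in\OO$.
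\begin{itemize}
\item[(a)] For $i\neq j$, the coordinate $X_i(t_j)$ has slope $\gamma_i$, and $X_i(t_j+u)/X_i(t_j)\equiv1$.
\item[(b)] We have $I_j(t_j+u)\equiv a+bu^{p^{j-1}}$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the identity $F_{t+u}=F_t\exp(uz^p)$ twice. The coordinates of $\exp(uz^p)$ are $Y_0=0$ and $Y_i(u)=e_{i-1}u^{p^{i-1}}$ for $i\geq1$. By~\eqref{eq:e}, the slope of $Y_i(u)$ is $\alpha_{i-1}-v(u)/p$.

Choose $u_j$ with $Y_j(u_j)=-X_j(\theta)$, and put $t_j=\theta+u_j$. Comparing slopes gives $v(u_j)=-p^{-j}$. For $i\geq1$ the slope of $Y_i(u_j)$ is then $\alpha_{i-1}+p^{-j-1}$. This is smaller than $\alpha_i$ if $i<j$, and larger if $i>j$. Put
\begin{equation*}
\gamma_0=0,\qquad\gamma_i=\max\{\alpha_i,\ \alpha_{i-1}+p^{-j-1}\}\quad(i\geq1).
\end{equation*}
This sequence increases strictly, so the $i$th carry in the product $F_\theta\exp(u_jz^p)$ has slope at most $\gamma_{i-1}$. By~\eqref{eq:carry}, the coordinate $X_i(t_j)$ has slope $\gamma_i$ for $i\neq j$. The coordinate $X_j(t_j)$ equals the $j$th carry, so its slope is at most $\gamma_{j-1}=\alpha_{j-1}$.

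Now let $u\in\OO$. For every $i$, the slope of $Y_i(u)$ is less than $\gamma_i$ and that of $X_i(t_j)$ is at most $\gamma_i$. Hence for $i\geq1$,
\begin{equation*}
X_i(t_j+u)=X_i(t_j)+Y_i(u)+C_i,
\end{equation*}
where $C_i$ has slope less than $\gamma_{i-1}$. This proves (a).

For (b), take $i=j$ and divide by $X_{j-1}(t_j+u)^p$, which has valuation $-p^j\alpha_{j-1}=v(e_{j-1})$. The carry then contributes an element of $\mm$, and we obtain the claim with $a=I_j(t_j)$ and $b=e_{j-1}/X_{j-1}(t_j)^p$.
\end{proof}

\subsection{Counting the zeros}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:tower} and~\ref{thm:residual}]
Fix $j\geq1$, and let $t=t_j+u$ with $u\in\OO$. We merge two consecutive factors of~\eqref{eq:witt} and write
\begin{equation}\label{eq:merge}
F_t(z)=\Phi\big(X_{j-1}(t)z^{p^{j-1}}\big)\prod_{i\neq j-1,\,j}E\big(X_i(t)z^{p^i}\big),
\qquad
\Phi(z)=E(z)\,E\big(I_j(t)z^p\big).
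\end{equation}
By Lemma~\ref{lem:disc}, this product satisfies the hypotheses of Lemma~\ref{lem:dominant} for the sequence with $m_{j-1}=p^2$ and all other $m_i$ equal to $p$.

For that sequence, row $j-1$ is $\mathcal K_j$. Each of its entries $\kappa$ contributes $s_\kappa(\Phi)=S_\kappa(I_j(t))$ to~\eqref{eq:dominant}, by Lemma~\ref{lem:Skappa}. The other rows consist of $p$-cores, and by~\eqref{eq:unit} they contribute a unit independent of $u$. By Lemma~\ref{lem:disc}(a), the constant $c_\lambda$ depends on $u$ only through a factor in $1+\mm$. So there is a constant $C\neq0$ such that
\begin{equation}\label{eq:reduction}
C\,S_\lambda(t_j+u)\equiv\prod_{\kappa\in\mathcal K_j}S_\kappa\big(a+bu^{p^{j-1}}\big)\qquad\text{for all }u\in\OO.
\end{equation}

We now apply the two facts from the start of Section~\ref{sec:witt}. The left-hand side of~\eqref{eq:reduction} is a polynomial over $\OO$ whose reduction $P_{\lambda,j}(\tilde a+\tilde bu^{p^{j-1}})$ has degree $p^{j-1}N_j$. Hence $S_\lambda$ has exactly $p^{j-1}N_j$ zeros in the disc $t_j+\OO$. By Lemma~\ref{lem:disc}(b), the residues of $I_j$ at these zeros are the zeros of $P_{\lambda,j}^{\,p^{j-1}}$.

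On the disc $t_j+\OO$ we have $v(t-\theta)=-p^{-j}$, so the discs for different $j$ are disjoint. By~\eqref{eq:N} they contain $w_p(\lambda)$ zeros of $S_\lambda$ in total, and these are all of its zeros. Let $R_{\lambda,j}$ be the monic factor of $R_\lambda$ whose zeros correspond to those in the $j$th disc.

It remains to return to the variable $y$. Since $\theta=X_1(\theta)$ has valuation $-1/p$, both $1+p\theta$ and $1+pt$ are units. For $\eta=-1/(1+p\theta)$ we find
\begin{equation*}
v(y-\eta)=v\left(\frac{p(t-\theta)}{(1+pt)(1+p\theta)}\right)=1-p^{-j}.
\end{equation*}
By Lemma~\ref{lem:centre} the same holds for the other zeros of $\phi$, which proves~\eqref{eq:distance}. The value $v(\phi(y))$ determines $j$ and is invariant under the Galois group of $\Q_p$. Hence $R_{\lambda,j}\in\Q_p[y]$. As a monic factor of $R_\lambda\in\Z[y]$, it lies in $\Z_p[y]$. Finally, $v(\phi(y))$ has denominator $p^{j-1}$, which gives the statement on ramification.
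\end{proof}

\section{Zeros of small degree and multiplicities}\label{sec:degree}

By Theorem~\ref{thm:tower}, a zero of small degree over $\Q$ belongs to one of the first few rows of the tower. These rows can be arbitrarily large. Nevertheless, the number of such zeros is bounded. Put
\begin{equation*}
B_p:=\frac{(p^2-1)\big((p^2-p+1)^2-1\big)}{24},\qquad\text{so that}\qquad B_2=1,\quad B_3=16.
\end{equation*}

\begin{theorem}\label{thm:degree}
Let $\lambda$ be any partition and let $d\geq1$ be an integer.
\begin{itemize}
\item[(a)] At most $14B_p\,p^d$ zeros of $R_\lambda$ have degree at most $d$ over $\Q$, and at most $pB_p$ zeros are rational.
\item[(b)] A zero of $R_\lambda$ of degree $d$ over $\Q$ has multiplicity at most $B_p\,p^{v(d)}$. Every zero of $R_\lambda$ has multiplicity at most $\sqrt{B_p\deg R_\lambda}$.
\end{itemize}
\end{theorem}

The theorem rests on a bound for the multiplicities in the residual polynomials. In its proof we read off an order of vanishing from the degrees that occur in a space of polynomials. In characteristic zero this device is familiar from the theory of tau functions~\cite[Section~8]{SW}.

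\begin{proposition}\label{prop:mult}
Let $\kappa$ be a $p^2$-core. The multiplicity of any zero of $\tilde S_\kappa$ is the size of a partition that is both a $p$-core and a $(p^2-p+1)$-core. Hence it is at most $B_p$, and for $p=2$ the polynomial $\tilde S_\kappa$ is squarefree.
\end{proposition}
\begin{proof}
Fix $t_0\in\OO$. Put $\beta=1+pt_0$ and $G(z)=E(z)E(t_0z^p)=\sum G_nz^n$. Let $(n_1,\dots,n_r)$ be the degree vector of $\kappa$, and let $\Lambda\colon\OO[z]\to\OO^r$ send a polynomial $c$ to the coefficients of $z^{n_1},\dots,z^{n_r}$ in $cG$. The matrix of $\Lambda$ has columns $(G_{n_i-k})_i$ for $k\geq0$. The columns $k=n_1,\dots,n_r$ form a unitriangular matrix. So $\tilde\Lambda$ has rank $r$, and every element of $\ker\tilde\Lambda$ lifts to $\ker\Lambda$.

\textbf{Part 1.} We construct two operators that preserve $\ker\Lambda$. Consider the power series over $\overline{\Q}_p$ whose coefficients of $z^{n_1},\dots,z^{n_r}$ vanish. They form a space stable under $z\partial$, where $\partial=d/dz$. Because $\kappa$ is a $p^2$-core, this space is also stable under multiplication by series in $z^{p^2}$. Now $F_{t_0}/G$ is an invertible series in $z^{p^2}$, so we may replace $G$ by $F_{t_0}$ in the equations defining $\ker\Lambda$. It follows that $\ker\Lambda$ is stable under multiplication by $z^{p^2}$ and under
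\begin{equation*}
A:=F_{t_0}^{-1}\circ z\partial\circ F_{t_0}=z\partial+z+\beta z^p .
\end{equation*}

Put $D=z(\partial+1)$. As operators on $(\OO/p\OO)[z]$ we have
\begin{equation*}
D^p-D=D(D-1)\cdots(D-p+1)=z^p(\partial+1)^p=z^p .
\end{equation*}
On this ring $A=D+z^p$, and the two summands commute. Hence $A^p-A=z^{p^2}$ modulo $p$. Therefore
\begin{equation*}
A':=\frac1p\big(A^p-A-\beta^pz^{p^2}\big)
\end{equation*}
maps $\OO[z]$ to itself, and it preserves $\ker\Lambda$. Expanding $A^p$ shows that $A'z^n$ has leading term $\beta^{p-1}z^{n+p^2-p+1}$. Thus the reductions of $A$ and $A'$ preserve $\ker\tilde\Lambda$, and they raise degrees by exactly $p$ and $p^2-p+1$, respectively.

\textbf{Part 2.} Let $d_1>\dots>d_r$ be the indices of those columns of $\tilde\Lambda$ that are not linear combinations of earlier columns. These are precisely the non-negative integers that do not occur as the degree of an element of $\ker\tilde\Lambda$. By Part~1, the partition $\mu$ with $\mu_i=d_i-r+i$ is both a $p$-core and a $(p^2-p+1)$-core.

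The minor of $\tilde\Lambda$ on the columns $\nu_i+r-i$ is $s_{\kappa/\nu}(\tilde G)$. If columns $k_1>\dots>k_r$ are linearly independent, then $k_i\geq d_i$ for all $i$. So $s_{\kappa/\nu}(\tilde G)$ vanishes unless $\nu\supseteq\mu$, while $s_{\kappa/\mu}(\tilde G)\neq0$. For an indeterminate $\delta$, formula~\eqref{eq:product} gives
\begin{equation}\label{eq:flow}
s_\kappa\big(G(z)E(\delta z)\big)=\sum_\nu s_{\kappa/\nu}(G)\,s_\nu(E)\,\delta^{|\nu|}.
\end{equation}
As $s_\mu(E)$ is a unit by~\eqref{eq:unit}, the reduction of~\eqref{eq:flow} has order exactly $|\mu|$ in $\delta$.

\textbf{Part 3.} Define $t(\delta)$ by $1+p\,t(\delta)=(\beta+\delta^p)/(1+\delta)^p$. Then $t(\delta)\in\OO[[\delta]]$, and $t(\delta)=t_0-\beta\delta+O(\delta^2)$. Comparing logarithms shows that $G(z)E(\delta z)$ equals $F_{t(\delta)}((1+\delta)z)$ times a series in $z^{p^2}$. By~\eqref{eq:core}, the expression~\eqref{eq:flow} is therefore equal to $(1+\delta)^{|\kappa|}S_\kappa(t(\delta))$. Since $\beta$ is a unit, $\tilde S_\kappa$ vanishes at $\tilde t_0$ to order $|\mu|$.

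Finally, Olsson and Stanton~\cite{OS} proved that a simultaneous $k$-core and $l$-core, with $k$ and $l$ coprime, has size at most $(k^2-1)(l^2-1)/24$. Hence $|\mu|\leq B_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The list $\mathcal K_j$ has $p^{j-1}$ entries. By Theorem~\ref{thm:residual} and Proposition~\ref{prop:mult}, at most $B_p\,p^{2(j-1)}$ zeros of $R_{\lambda,j}$ give the same residue of $I_j(t)$.

(a) Let $y$ be a zero of $R_{\lambda,j}$ of degree at most $d$, and put $i=j-1$. The field $\Q_p(y)$ has degree at most $d$ and ramification index at least $p^i$. So $p^i\leq d$, and the residue of $I_j(t)$ has degree at most $d/p^i$ over $\F_p$. There are at most $2p^{d/p^i}$ such residues. The number of zeros of degree at most $d$ is therefore at most
\begin{equation*}
2B_p\sum_{i\geq0,\ p^i\leq d}p^{2i+d/p^i}\leq2B_p\left(p^d+\tfrac43d^2p^{d/2}\right)\leq14B_p\,p^d,
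\end{equation*}
where we used that $d^2\leq\frac92\cdot2^{d/2}$ for every positive integer $d$. For a rational zero we have $j=1$ and the residue lies in $\F_p$, which gives the bound $pB_p$.

(b) Consider a zero of degree $d$ and multiplicity $M$. Among its conjugates over $\Q$, choose a zero $y$ of $R_{\lambda,j}$ with $j$ minimal. By Theorem~\ref{thm:tower}, every irreducible factor over $\Q_p$ of its minimal polynomial has degree divisible by $p^{j-1}$. Hence $p^{j-1}$ divides $d$.

The orbit of $y$ under the inertia group has at least $p^{j-1}$ elements. They are all zeros of $R_{\lambda,j}$ of multiplicity $M$, and they give the same residue of $I_j(t)$. So $Mp^{j-1}\leq B_p\,p^{2(j-1)}$, and therefore $M\leq B_p\,p^{v(d)}$. The last claim follows from $M\leq B_pd$ and $Md\leq\deg R_\lambda$.
\end{proof}

\begin{remark}
By part (a), for fixed $\varepsilon>0$ the proportion of zeros of $R_\lambda$ of degree at most $(1-\varepsilon)\log_p\deg R_\lambda$ tends to zero as $\deg R_\lambda\to\infty$, along any sequence of partitions. Concerning part (b), multiple zeros do occur. For $p=3$ one has $q_{(3,3)}(x)=(x^3+4)^2$, which is a rescaling of an example in~\cite{WZ}.
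\end{remark}

\section{Generalization to prime powers}\label{sec:power}

Now let $m=p^s$ with $s\geq1$. The numbers $N_j$ and the polynomials $P_{\lambda,j}$ still refer to the $p$-core tower. By~\eqref{eq:N}, the $m$-core has size $\sum_{j<s}p^jN_j$, so the first $s$ rows of the tower account for the zero at the origin. We attach to $y$ the number
\begin{equation}\label{eq:tgeneral}
t=e_{s-1}^{-p}\left(e_s-\frac1{my}\right),
\end{equation}
where the $e_i$ are the rational numbers from Section~\ref{sec:witt}. For $s=1$ this agrees with~\eqref{eq:t}.

\begin{theorem}\label{thm:power}
Let $m=p^s$. For every partition $\lambda$ we have $R_\lambda=\prod_{j\geq1}R_{\lambda,j}$, where $R_{\lambda,j}\in\Z_p[y]$ is monic of degree $p^{j-1}N_{j+s-1}$, and the following holds.
\begin{itemize}
\item[(a)] For every zero $y$ of $R_{\lambda,j}$, the number $\phi(-1/(1+pt))$ has valuation $p-p^{1-j}$. In particular, $p^{j-1}$ divides the ramification index of $\Q_p(y)$.
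\item[(b)] At the zeros of $R_{\lambda,j}$, the numbers $I_j(t)$ lie in $\OO$, and their residues are the zeros of $P_{\lambda,j+s-1}^{\,p^{j-1}}$, with multiplicities.
\item[(c)] Theorem~\ref{thm:degree} holds with $p^{s-1}B_p$ in place of $B_p$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $T=-1/(my)=e_{s-1}^pt-e_s$ and $\zeta=e_{s-1}z^{p^{s-1}}$. We claim that
\begin{equation}\label{eq:split}
\exp(z+Tz^m)=U(\zeta)\,F_t(\zeta)\prod_{i=0}^{s-2}E(e_iz^{p^i})
\qquad\text{with}\qquad U\in1+p\,\zeta\,\Z_p[[\zeta]].
\end{equation}
If we omit $U$, then the Witt coordinates of both sides begin with $e_0,\dots,e_{s-1},e_s+T$. So the logarithms agree in degrees up to $m$. In higher degrees only the last product contributes. Thus the identity holds with
\begin{equation*}
\log U(\zeta)=-\sum_{k\geq2}\sum_{l=1}^{s-1}p^{-k-l}\left(e_{s-1-l}^{p^l}\big/e_{s-1}\right)^{p^k}\zeta^{p^k}.
\end{equation*}
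By~\eqref{eq:e}, the quotient in brackets has valuation $(p^l-1)/(p-1)\geq l$. So every term has valuation at least $l(p^k-1)-k\geq1$. Since $v(p^n/n!)\geq1$ for all $n\geq1$, the claim follows.

Now let $t=t_j+u$ with $u\in\OO$. Expand $F_t(\zeta)$ as in~\eqref{eq:merge}, and absorb $U(\zeta)$ into the factor with argument $X_0\zeta=\zeta$. Then~\eqref{eq:split} has the shape required in Lemma~\ref{lem:dominant}, for the sequence with $m_{j+s-2}=p^2$ and all other $m_i$ equal to $p$. The successive slopes are
\begin{equation*}
\frac{1-p^{-i}}{p-1}\quad(0\leq i\leq s-2),
\qquad\text{followed by}\qquad
\frac{1-p^{1-s}}{p-1}+p^{1-s}\gamma_i\quad(i\geq0,\ i\neq j),
\end{equation*}
and they increase strictly. The factor $U$ does not affect the right-hand side of~\eqref{eq:dominant} modulo $\mm$. We therefore obtain~\eqref{eq:reduction} with $s_\lambda(\exp(z+Tz^m))$ in place of $S_\lambda(t)$ and $\mathcal K_{j+s-1}$ in place of $\mathcal K_j$.

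By~\eqref{eq:RSchur}, exactly $p^{j-1}N_{j+s-1}$ zeros of $R_\lambda$ have $t\in t_j+\OO$. By~\eqref{eq:N} these numbers add up to $w_m(\lambda)=\deg R_\lambda$. The number $-1/(1+pt)$ is a rational function of $y$ over $\Q$. Hence the factorization, (a) and (b) follow as in Section~\ref{sec:proof}.

The proof of Theorem~\ref{thm:degree} uses only (a), (b) and Proposition~\ref{prop:mult}. The list $\mathcal K_{j+s-1}$ has $p^{s-1}$ times as many entries as $\mathcal K_j$, which gives (c).
\end{proof}

\begin{remark}
In Theorem~\ref{thm:power} we have $v(t)\geq-1/p$. By~\eqref{eq:e} and~\eqref{eq:tgeneral}, the zeros of all the polynomials $R_\lambda$ then have one and the same valuation $(m-1)/(p-1)-s$. Even this consequence fails when $m$ is not a power of $p$. In that case put $k=p^{v(m)}<m$. The polynomials $R_{(mw+k)}$ and $R_{(mw+k-1)}$ both have degree $w$. The quotient of their constant terms is $1+mw/k$, which is divisible by $p$ for suitable $w$.
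\end{remark}

\section{Conclusion and further research}\label{sec:conclusion}

For every prime power $m$, we have extended the factorization~\eqref{eq:BDS} from the core to the whole core tower, with no hypothesis on the partition. Each row beyond the $m$-core gives a $p$-adic factor of $R_\lambda$, whose degree and residual polynomial are explicit.

The method stops short of a complete factorization into irreducibles over $\Q_p$. Corollary~\ref{cor:irred} settles this when the residual polynomials are squarefree, but different entries of $\mathcal K_j$ can contribute the same zero. The same difficulty limits Theorem~\ref{thm:degree}(b). One would like a bound on the multiplicities of the non-zero zeros that depends on $m$ alone, and we have not obtained one. For $m=2$ the bound 1 is Veselov's conjecture~\cite{FHV}, which is neither used nor proved here.

It would also be interesting to know whether a bound as in Theorem~\ref{thm:degree}(a) holds when $m$ is not a prime power.

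\end{document}
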